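\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mov}{\textsc{Mov}}
\DeclareMathOperator{\Fix}{\textsc{Fix}}
\DeclareMathOperator{\GL}{GL}

\title[Positive reflection factorizations]{Positive reflection factorizations over arbitrary ordered fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

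\begin{document}

\begin{abstract}
Let $V$ be a non-degenerate quadratic space of signature $(p,q)$ over an ordered field. McCammond and Paolini determined which isometries of $V$ are products of positive reflections, and how many factors they need, assuming that the squares are dense among the positive elements. We drop this assumption. Over every ordered field, we describe the group generated by the positive reflections through its action on residue spaces. Each of its elements $f$ is a product of at most $\dim\Mov(f)+2\min\{p,\lfloor q/2\rfloor\}$ positive reflections, and this bound is attained in every signature. We compute the exact length in several cases, and we characterize the fields over which the formula of McCammond and Paolini remains true.
\end{abstract}

\maketitle

Let $(V,Q)$ be a finite-dimensional non-degenerate quadratic space of signature $(p,q)$ over an ordered field $\F$. The reflection in a vector $v$ is \emph{positive} if $Q(v)>0$, and an isometry is \emph{positive} if its spinor norm is. Denote by $\ell_+(f)$ the least number of positive reflections with product $f$, or $\infty$ if there is no such product. For $\F=\R$, this function was computed by Malzan \cite{malzan}, and by Djokovi\'c \cite{djokovic}, who also allowed degenerate forms. McCammond and Paolini \cite[Theorem 4.11]{mp} extended the computation to \emph{square-dense} fields, where a square lies between any two positive elements. Over such a field, if $p\geq1$ and $f\neq\id$ is positive with moved space $\Mov(f)=\im(\id-f)$ of dimension $m$, then
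\begin{equation}\label{eq:mp}
\ell_+(f)=\begin{cases}
m+2&\text{if $\Mov(f)$ is negative semi-definite,}\\
m+2&\text{if $f^2=\id$ and $\Mov(f)$ is indefinite,}\\
m&\text{otherwise.}
\end{cases}
\end{equation}
They also showed that a key step of their proof fails over $\Q(X)$ \cite[Example 4.7]{mp}.

In the first part of this paper, we make no assumption on the ordered field. The convex valuation rings of $\F$ may break $V$ into residue spaces, on which $O(V)$ acts. Our main result, Theorem~\ref{thm:main}, says that $f$ is a product of positive reflections if and only if it is positive on all iterated residue spaces and trivial on the negative definite ones. In that case
\[ \ell_+(f)\leq \dim\Mov(f)+2\min\{p,\lfloor q/2\rfloor\}. \]
Equality occurs in every signature, so the excess over $\dim\Mov(f)$ can be arbitrarily large. In dimension $n$, the optimal uniform bound is $n+2\lfloor n/3\rfloor$.

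In the second part, we look for the exact length. Over any ordered field, we find it for all isometries in signature $(1,q)$, and for all isometries with a non-degenerate moved space and no eigenvalue $\lambda\neq1$ infinitesimally close to $1$. We also find it for all isometries over $\R(X)$ and $\R((t))$. We then show that positive isometries are always products of positive reflections (for $p\geq 1$) precisely when the value group of $\F$ is $2$-divisible, and we give a complete length formula for these fields. Finally, we identify the fields over which \eqref{eq:mp} holds; they form a strictly larger class than the square-dense ones. We do not obtain an exact formula for every isometry over every ordered field. Example~\ref{ex:not-determined} shows that no such formula can depend only on the moved space and the residues.

Like \cite{mp}, we build on Wall's parametrization \cite{wall}. Residue forms go back to Springer \cite{springer}, and the use of valuations to produce normal subgroups of anisotropic orthogonal groups goes back to Dieudonn\'e (see \cite[Chapter V]{artin}). Factorizations into reflections of prescribed conjugacy classes were studied by Kn\"uppel \cite{knuppel}.

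\section{Wall triples}

In this section, we extend Wall's parametrization so that it records factorizations of any length.

Let $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$, so that the reflection in $v$ is $r_v(x)=x-\beta(x,v)v/Q(v)$. A non-zero vector $x$ is \emph{singular} if $Q(x)=0$, and $V$ is \emph{isotropic} if it has a singular vector. The \emph{Wall form} of $f\in O(V)$ is defined on $\Mov(f)$ by $\chi_f(w-fw,x)=\beta(w,x)$. We use the following facts from \cite{wall}, which are proved in \cite[Sections 1 and 2]{mp}. The fixed space $\Fix(f)$ is $\Mov(f)^\perp$. The form $\chi_f$ is non-degenerate, satisfies $\chi_f(x,x)=Q(x)$, and is symmetric if and only if $f^2=\id$. Reflections generate $O(V)$. The \emph{sign} of $f$, that is, the sign of its spinor norm $\det\chi_f$, is multiplicative.

\begin{definition}
A \emph{Wall triple} over $V$ consists of a finite-di\-men\-sional space $E$, a non-degenerate bilinear form $\chi$ on $E$, and a linear map $\iota\colon E\to V$ such that $\chi(e,e)=Q(\iota e)$. For $w\in V$, let $u(w)\in E$ be determined by $\chi(u(w),e)=\beta(w,\iota e)$ for all $e\in E$. The \emph{isometry of $E$} is $w\mapsto w-\iota u(w)$.
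\end{definition}

This map preserves $Q$, because $\beta(w,\iota u)=\chi(u,u)=Q(\iota u)$ for $u=u(w)$. By polarization,
\begin{equation}\label{eq:polar}
\chi(e,e')+\chi(e',e)=\beta(\iota e,\iota e').
\end{equation}
The moved space of $f$, with $\chi_f$ and the inclusion, is a triple $W_f$ with isometry $f$. We abbreviate $W_{r_v}$ as $[v]$. For $g\in O(V)$, set $gE=(E,\chi,g\iota)$. For a subspace $U\subseteq E$, set $U^\triangleright=\{e\mid\chi(U,e)=0\}$ and $U^\triangleleft=\{e\mid\chi(e,U)=0\}$.

The \emph{product} $E_1*E_2$ of two triples is $E_1\oplus E_2$, with $\iota$ and $\chi$ extending the given data, and with $\chi(e_1,e_2)=0$ and $\chi(e_2,e_1)=\beta(\iota e_2,\iota e_1)$ for $e_i\in E_i$. This operation is associative and multiplies determinants. By \eqref{eq:polar}, $E=U*U^\triangleright=U^\triangleleft*U$ whenever $\chi|_U$ is non-degenerate.

\begin{lemma}\label{lem:product}
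Let $E_1,E_2$ have isometries $f_1,f_2$. Then $E_1*E_2$ has isometry $f_1f_2$, and $E_1*E_2\cong(f_1E_2)*E_1$.
\end{lemma}

\begin{proof}
Let $u_i\colon V\to E_i$ be the map $u$ of $E_i$. The vector $u_1(f_2w)+u_2(w)$ satisfies the equation defining $u(w)$ in $E_1*E_2$, which gives the first claim. The map $e\mapsto e-u_1(\iota e)$ is an isomorphism $E_2\to E_1^\triangleleft$. It preserves $\chi$, and its composition with $\iota$ is $f_1\iota$. This gives the second claim.
\end{proof}

For any $y\in V$, let $H(y)$ be the triple with basis $k,e$ and
\[ \iota k=0,\quad \iota e=y,\quad \chi(k,k)=0,\quad \chi(k,e)=-\chi(e,k)=1,\quad \chi(e,e)=Q(y). \]
It has determinant $1$. Its isometry is the identity, because $\chi(u(w),k)=0$ forces $u(w)\in\langle k\rangle$. So $H(y)*E\cong E*H(y)$ for every $E$.

\begin{lemma}\label{lem:structure}
A triple $E$ has isometry $f$ if and only if $E\cong H(y_1)*\dots*H(y_s)*W_f$ for some $s\geq0$ and $y_i\in V$. In this case $\det\chi$ has the sign of $f$, and any given vector of $\iota(E)\setminus\Mov(f)$ can be taken as $y_1$.
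\end{lemma}

\begin{proof}
Such a product has isometry $f$ by Lemma~\ref{lem:product}. Conversely, if $\iota$ is injective, then $u$ is surjective and $\iota$ identifies $E$ with $W_f$. Otherwise, take $0\neq k\in\ker\iota$ and $e$ with $\chi(k,e)=1$. By \eqref{eq:polar}, they span a copy of $H(\iota e)$. Split it off and use induction.

If there is no such $k$ for a given $e$, then $\chi(e,\cdot)$ vanishes on $\ker\iota$. So it equals $\beta(w,\iota\,\cdot)$ for some $w$, and $\iota e=w-fw\in\Mov(f)$. This proves the last claim.
\end{proof}

\begin{definition}
A bilinear form $\chi$ is \emph{positively triangular} if there is a basis with $\chi(e_i,e_i)>0$ for all $i$ and $\chi(e_i,e_j)=0$ for $i<j$. The \emph{defect} $\delta(E)$ of a triple is the least $s$ such that $H(y_1)*\dots*H(y_s)*E$ is positively triangular for some $y_i\in V$ (or $\infty$).
\end{definition}

By the Gram--Schmidt process, $\chi$ is positively triangular if and only if some Gram matrix of $\chi$ has positive leading principal minors. This is a system of \emph{strict} polynomial inequalities. The positively triangular triples are the products $[v_1]*\dots*[v_j]$ with all $v_i$ positive. Hence the previous lemmas give
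\begin{equation}\label{eq:defect}
\ell_+(f)=\dim\Mov(f)+2\delta(W_f),\qquad \delta(E_1*E_2)\leq\delta(E_1)+\delta(E_2).
\end{equation}
As in \cite{mp}, we call $f$ \emph{positive-minimal} if $\ell_+(f)=\dim\Mov(f)$.

\begin{lemma}\label{lem:absorb}
If $E\neq0$ is positively triangular, then so is $H(y)*E$ for every $y\in V$.
\end{lemma}

\begin{proof}
It suffices to treat $E=[z]$ with $z$ positive. For small $a\neq0$, the vector $e_1=z+ae$ is positive and $\chi(e_1,k)=-a\neq0$. So $\chi(e_1,e_2)=0$ for some $e_2\in z+\langle k\rangle$, and $\chi(e_2,e_2)=Q(z)>0$. The line $\langle e_1,e_2\rangle^\triangleright$ is positive because $\det\chi>0$.
\end{proof}

\section{Unbounded spaces}

In this section, we replace square-density by a property of a single quadratic space. For non-singular $x,y\neq0$, set
\[ \rho(x,y)=\frac{\beta(x,y)^2}{Q(x)Q(y)}. \]

\begin{definition}
The space $V$ is \emph{bounded} if the values $|\rho(x,y)|$ have an upper bound in $\F$, and \emph{unbounded} otherwise.
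\end{definition}

Definite spaces are bounded by the Cauchy--Schwarz inequality. In the plane $\diag(a,-a')$, the vectors $(s,\pm1)$ give $\rho=4(as^2+a')^2/(as^2-a')^2$. Thus isotropic spaces are unbounded, and so are all indefinite spaces over a square-dense field.

\begin{lemma}\label{lem:transfer}
If $V$ is unbounded, there is an ordered extension $K\supseteq\F$ such that $V\otimes K$ is isotropic, and every finite system of strict polynomial inequalities over $\F$ that is solvable in $K$ is solvable in $\F$.
\end{lemma}

\begin{proof}
Take an ultrafilter on the set $\F$ that contains all rays $(a,\infty)$, and let $\F^*$ be the corresponding ultrapower of $\F$. The convex hull $B$ of $\F$ in $\F^*$ is a valuation ring. Let $K$ be its ordered residue field. A solution of strict inequalities in $K$ lifts to a solution in $B$, and \L o\'s's theorem then gives one in $\F$.

Fix a basis of $V$. For each $a\in\F$, choose $x_a,y_a$ with $|\rho(x_a,y_a)|>a$, each with largest coordinate $1$ in absolute value. These families define vectors $x,y$ over $B$ with non-zero reductions, and $\rho(x,y)\notin B$. Then $Q(x)Q(y)=\beta(x,y)^2/\rho(x,y)$ reduces to $0$, so one of the two reductions is singular.
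\end{proof}

For a bilinear form $\chi$ on $E$, let $Q_\chi(e)=\chi(e,e)$, let $\beta_\chi$ be the polar form of $Q_\chi$, and let $E^\perp$ be the radical of $\beta_\chi$. The next lemma extends \cite[Lemma 4.10]{mp}, and follows the same inductive plan. For real matrices, results of this kind go back to Ballantine \cite{ballantine}.

\begin{lemma}\label{lem:triangular}
A bilinear form $\chi$ on $E$ with $\det\chi>0$ is positively triangular in each of the following cases:
\begin{enumerate}[(a)]
\item $Q_\chi$ is positive semi-definite and non-zero;
\item $\chi$ is not symmetric and $(E/E^\perp,Q_\chi)$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $0$, a non-degenerate form that is not alternating has a triangular basis with non-zero diagonal entries \cite[Lemma 2.4]{mp}. This proves (a).

For (b), Lemma~\ref{lem:transfer} lets us assume that there is a singular vector outside $E^\perp$. Call such vectors \emph{regular}. We use induction on $n=\dim E$. If $n=2$, no assumption on symmetry is needed: there is a positive vector $v$, and $\langle v\rangle^\triangleright$ is positive because $\det\chi>0$. Let $n\geq3$.

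Define $\sigma\in\GL(E)$ by $\chi(x,\cdot)=\chi(\cdot,\sigma x)$. It is not a scalar, as $\chi$ is neither symmetric nor alternating. We claim that some regular vector is not an eigenvector of $\sigma$. Suppose otherwise. Take singular vectors $x_0,y_0$ with $\beta_\chi(x_0,y_0)=1$, and let $E_0\neq0$ be their $\beta_\chi$-orthogonal complement. For $w\in E_0$, all the vectors $x_0+tw-t^2Q_\chi(w)y_0$ are regular. Infinitely many of them lie in one eigenspace, which therefore contains $x_0$ and $w$. The same holds with $y_0$ in place of $x_0$. So $\sigma$ is a scalar, a contradiction.

Let $x$ be a regular vector that is not an eigenvector. The functionals $\chi(\cdot,x)$ and $\chi(x,\cdot)$ are independent, so their sum $\beta_\chi(\cdot,x)$ does not vanish on the hyperplane $Z=\langle x\rangle^\triangleleft$. Since $x\in Z$, the positive vectors of $Z$ form a non-empty open subset of $Z$. For each such vector $v$, the hyperplane $\langle v\rangle^\triangleright$ contains $x$ and has positive determinant. Two things can prevent us from applying induction to it.
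\begin{itemize}
\item The vector $x$ may fail to be regular in $\langle v\rangle^\triangleright$. Then $\chi(v,\cdot)$ is proportional to $\beta_\chi(\cdot,x)$, which confines $v$ to a line.
\item If $n\geq4$, the non-zero alternating form $\omega(e,e')=\chi(e,e')-\chi(e',e)$ may vanish on $\langle v\rangle^\triangleright$. Then $\omega=\chi(v,\cdot)\wedge\varphi$ for some functional $\varphi$. So $\omega$ has rank $2$ and $\chi(v,\cdot)$ lies in its image, which confines $v$ to a plane.
\end{itemize}
As $\dim Z=n-1$, we can choose $v$ avoiding both.
\end{proof}

\begin{corollary}\label{cor:leaf}
Let $V\neq0$ be unbounded or positive definite, and let $E$ be a triple with a positive isometry. Then $H(y)*E$ is positively triangular for some $y\in V$.
\end{corollary}

\begin{proof}
If $V$ is positive definite or $\iota=0$, take $y$ positive and use Lemma~\ref{lem:triangular}(a). Otherwise, the Gram matrix of $H(y)*E$ is polynomial in $y$, so by Lemma~\ref{lem:transfer} we may assume that $V$ is isotropic. The singular vectors then span $V$, so some singular $y$ is not orthogonal to $\iota(E)$. The form of $H(y)*E$ is not symmetric and has a regular vector, so Lemma~\ref{lem:triangular}(b) applies.
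\end{proof}

\section{Residue spaces}

In this section, we break bounded spaces into pieces that are definite or unbounded.

We recall some standard facts from \cite[Chapter 2]{ep}. A convex subring $A\subseteq\F$ is a valuation ring, and its residue field $\F_A=A/\m$ inherits an order. We write $\nu\colon\F^\times\to\Gamma_A$ for the valuation. Any subring containing $A$ is convex. The smallest convex subring is the convex hull $\OO$ of $\Z$. Its residue field is Archimedean, and $\Gamma=\Gamma_\OO$ is called the \emph{value group} of $\F$.

\begin{definition}
The space $V$ is \emph{$A$-bounded} if it is anisotropic and all values of $\rho$ lie in $A$. Equivalently, it is anisotropic and
\begin{equation}\label{eq:cs}
2\nu(\beta(x,y))\geq\nu(Q(x))+\nu(Q(y))\quad\text{for all }x,y\in V.
\end{equation}
In this case, for $c>0$, set
\[ L_c=\{x\mid Q(x)\in cA\},\qquad V_c=L_c/\{x\mid Q(x)\in c\m\}. \]
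By \eqref{eq:cs}, $V_c$ is a vector space over $\F_A$, and $Q/c$ induces an anisotropic form on it. The non-zero $V_c$ are the \emph{residue spaces} of $V$ at $A$. An isometry $f$ induces an isometry $f_c$ of $V_c$, called a \emph{residue} of $f$.
\end{definition}

The \emph{class} of $c\in\F^\times$ is the image of $\nu(c)$ in $\Gamma_A/2\Gamma_A$, and the class of a vector $x\neq0$ is that of $Q(x)$. Up to a positive rescaling of the form, which is irrelevant here, $V_c$ depends only on the class of $c$. Sums over $c$ run over representatives of the classes.

Let $e_1,\dots,e_n$ be an orthogonal basis of $V$ and let $x=\sum x_ie_i\neq0$. Since $\rho(x,e_i)=4x_i^2Q(e_i)/Q(x)\in A$, we have
\begin{equation}\label{eq:min}
\nu(Q(x))=\min_i\nu(x_i^2Q(e_i)).
\end{equation}
So the $e_i$ in the class of $c$, suitably rescaled, reduce to an orthogonal basis of $V_c$. In particular, the signatures of the residue spaces add up to that of $V$. Conversely, suppose that $Q=c_1Q_1\perp\dots\perp c_rQ_r$, where the $c_j>0$ lie in distinct classes and each $Q_j$ is diagonal with unit entries and anisotropic reduction. Then \eqref{eq:min} holds, so $V$ is $A$-bounded.

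\begin{definition}
Let $V$ be $A$-bounded and $c>0$. A triple $E$ is \emph{$c$-modular} if it has a basis in which the Gram matrix of $\chi/c$ is invertible over $A$. The $A$-span $\Lambda$ of this basis satisfies $\iota(\Lambda)\subseteq L_c$, so $\Lambda/\m\Lambda$ is a triple $\bar E$ over $V_c$, called a \emph{reduction} of $E$.
\end{definition}

Being $c$-modular depends only on the class of $c$. It is preserved by $E\mapsto gE$, by enlarging $A$, and by products, and reduction commutes with products. For $y\in L_c$, the triple $H(y)$ is $c$-modular with basis $ck,e$, and it reduces to $H(\bar y)$.

\begin{lemma}\label{lem:modular}
Let $E$ be $c$-modular with isometry $g$.
\begin{enumerate}[(a)]
\item The isometry of $\bar E$ is $g_c$, and $g_d=\id$ if $d$ is not in the class of $c$.
\item $\delta(E)\leq\delta(\bar E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in L_d$. By \eqref{eq:cs}, the coordinates $u_i$ of $u(w)$ satisfy $2\nu(u_i)\geq\nu(d)-\nu(c)$. If $d=c$, then $u(w)$ lies in $\Lambda$ and reduces to $u(\bar w)$. If the classes differ, the inequality is strict, so $\nu(Q(\iota u(w)))>\nu(d)$ and $g_d=\id$. This proves (a). For (b), lift the factors $H(\bar y_i)$ and a basis with positive leading principal minors. The lifted minors have positive residues, so they are positive.
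\end{proof}

Apply (a) to $[x]$. The reflection $r_x$ induces a reflection of the same sign on the residue space of the class of $x$, and the identity on the others. It follows that the sign of an isometry is the product of the signs of its residues.

\begin{lemma}\label{lem:additive}
If $V$ is $A$-bounded, then $\ell_+(f)\geq\sum_c\ell_+(f_c)$. Equality holds if $\dim\Mov(f)=\sum_c\dim\Mov(f_c)$.
\end{lemma}

\begin{proof}
The inequality follows from the description of the residues of a reflection. Since $V$ is anisotropic, $W_f$ is a product of lines $[x]$. Sorting them by class with Lemma~\ref{lem:product}, we write $W_f$ as a product of $c$-modular triples $E_c$, one for each class. Then $\bar E_c$ has isometry $f_c$. Under the hypothesis on dimensions, Lemma~\ref{lem:structure} forces $\bar E_c\cong W_{f_c}$. We conclude by Lemma~\ref{lem:modular}(b) and \eqref{eq:defect}.
\end{proof}

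For anisotropic $V$, let $A(V)$ be the smallest convex subring containing all values of $\rho$.

\begin{lemma}\label{lem:stop}
Let $V$ be bounded and indefinite. If $V$ has only one residue space at $A=A(V)$, then this space is unbounded. In particular, $A\neq\F$.
\end{lemma}

\begin{proof}
The residue space is indefinite. If $A=\OO$, it is unbounded because $\F_A$ is Archimedean. Otherwise, some value of $\rho$ is at least $8$ in absolute value. For any such value,
\[ \rho(x,r_yx)=(\rho(x,y)-2)^2\geq\tfrac12\rho(x,y)^2. \]
Iterating, we exceed every power of $|\rho(x,y)|$. So the values of $|\rho|$ are cofinal in $A$. All non-zero vectors have the same class, so these values reduce to values of $|\rho|$ on the residue space, which are then cofinal in $\F_A$. Finally, if $A=\F$, the only residue space is $V$, which is bounded.
\end{proof}

\begin{definition}
If $V\neq0$ is definite or unbounded, it is its own only \emph{leaf}. Otherwise, the leaves of $V$ are the leaves of its residue spaces at $A(V)$. Let $b(V)$ be the number of leaves that contain a positive vector.
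\end{definition}

The recursion terminates by Lemma~\ref{lem:stop}, and $b(V)\leq p$ because signatures add up. An isometry $f$ induces an isometry $g$ on each leaf $U$, and we call $(U,g)$ a leaf of $(V,f)$.

\section{Products of positive reflections}

We can now describe the group generated by the positive reflections.

\begin{definition}
The \emph{iterated residues} of $(V,f)$ are the pairs $(U,g)$ obtained from it by passing to a residue zero or more times, each time at any convex subring for which the residue is defined. We call $f$ \emph{residually positive} if, for every iterated residue, $g$ is positive, and $g=\id$ whenever $U$ is negative definite.
\end{definition}

These isometries form a group that contains the positive reflections. If $V$ is unbounded, this is the group of all positive isometries.

The following lemma is the key step. It moves the part of an isometry that is invisible in the residues at $A$ into classes that contain positive vectors.

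\begin{lemma}\label{lem:decomposition}
Let $V$ be $A$-bounded with $p\geq1$, and let $E$ be a triple with isometry $f$. Assume that
\begin{itemize}
\item[$(*)$] $f$ is trivial on every negative definite residue space of $V$ at every convex subring $B\supseteq A$.
\end{itemize}
Then $E\cong E_1*\dots*E_r$, where $E_j$ is $c_j$-modular, the $c_j$ lie in distinct classes, and each $V_{c_j}$ contains a positive vector.
\end{lemma}

\begin{proof}
Call a triple \emph{admissible} if it is $Q(z)$-modular for some positive vector $z$. The isometry of an admissible triple satisfies $(*)$, by Lemma~\ref{lem:modular}(a) applied at $B$. So it is enough to find a non-zero admissible subspace in $E\neq0$. We can then split it off, use induction, and sort the factors by class with Lemma~\ref{lem:product}.

If $\iota$ is not injective, $E$ contains some $H(y)$. It is admissible, because $H(y)\cong H(ay)$ for all $a\neq0$, and $ay\in L_{Q(z)}$ for small $a$.

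Suppose now that $E=W_f$, and take $0\neq w\in\Mov(f)$. Then $x=w-fw$ is non-zero, because $\Mov(f)$ is anisotropic and orthogonal to $\Fix(f)$. We have $Q(x)=\chi_f(x,x)=\beta(w,x)$, so
\[ \varepsilon=Q(x)/Q(w)=\rho(w,x)\in A. \]
The element $\varepsilon$ is a unit of $B=A[\varepsilon^{-1}]$. Therefore $f$ moves the image of $w$ in the residue space at $B$ of the class of $w$. By $(*)$, this anisotropic space contains a positive vector. So there is a positive $z\in V$ with $Q(z)/Q(w)\in B^\times$. This means that $\gamma=\nu(Q(z)/Q(w))$ satisfies $|\gamma|\leq N\nu(\varepsilon)$ for some integer $N$.

Multiplying $z$ by a power of $\varepsilon$, we arrange that $|\gamma|\leq\nu(\varepsilon)$. Multiplying $z$ by $Q(w)/Q(z)$ changes the sign of $\gamma$. So we may assume that
\[ 0\leq\gamma\leq\nu(\varepsilon). \]
Let $c=Q(z)$ and $a=c/Q(w)$. If $\nu(\varepsilon)=0$, the line $\langle w\rangle$ is $c$-modular. Otherwise, we use $\chi_f(x,w)=2Q(w)$ and \eqref{eq:polar} to compute the Gram matrix of $\chi_f/c$ on $x,aw$:
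\[ \begin{pmatrix}\varepsilon/a&2\\ \varepsilon-2&a\end{pmatrix}. \]
Its entries lie in $A$, and its determinant $4-\varepsilon$ is a unit. So the plane $\langle x,w\rangle$ is $c$-modular.
\end{proof}

\begin{theorem}[Products of positive reflections]\label{thm:main}
Let $V$ be a non-degenerate quadratic space of signature $(p,q)$ over any ordered field. An isometry $f$ is a product of positive reflections if and only if it is residually positive. In this case,
\[ \ell_+(f)\leq\dim\Mov(f)+2\min\{b(V),\lfloor q/2\rfloor\}. \]
In particular, $\ell_+(f)\leq n+2\lfloor n/3\rfloor$, where $n=\dim V$.
\end{theorem}

\begin{proof}
We already noted that the condition is necessary. If $p=0$, it says that $f=\id$, so assume $p\geq1$. We claim that every triple $E$ with a residually positive isometry $g$ satisfies
\begin{equation}\label{eq:claim}
\delta(E)\leq\min\{b(V),\lfloor\tfrac12\dim E\rfloor\}.
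\end{equation}
We follow the recursion that defines the leaves. If $V$ is a leaf, then $\delta(E)\leq1$ by Corollary~\ref{cor:leaf}, and $\delta(E)=0$ when $\dim E\leq1$ because $\det\chi>0$. Otherwise, apply Lemma~\ref{lem:decomposition} at $A(V)$. By Lemma~\ref{lem:modular}(a), the reduction $\bar E_j$ has isometry $g_{c_j}$, which is residually positive. By Lemma~\ref{lem:modular}(b) and induction,
\[ \delta(E)\leq\sum_j\delta(\bar E_j)\leq\sum_j\min\{b(V_{c_j}),\lfloor\tfrac12\dim E_j\rfloor\}, \]
and \eqref{eq:claim} follows.

Now let $f$ be residually positive. Splitting off positive lines for as long as possible, we get $W_f=[v_1]*\dots*[v_j]*E$ with $E$ a negative semi-definite subspace of $V$. Then $\dim E\leq q$, the isometry of $E$ is residually positive, and $\delta(W_f)\leq\delta(E)$. The bound follows from \eqref{eq:claim} and \eqref{eq:defect}. Finally, $\min\{p,\lfloor q/2\rfloor\}\leq n/3$.
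\end{proof}

Both bounds are optimal, by the following example.

\begin{example}
Order $\F=\Q(X_1,X_2,\dots)$ so that $X_{i+1}$ exceeds all of $\Q(X_1,\dots,X_i)$. The residue field at $\OO$ is $\Q$, and the $X_i$ lie in distinct classes. The form $U=\diag(1,-3,-3)$ is anisotropic over $\Q$, and $\ell_+(-\id_U)=5$ by \eqref{eq:mp}. Given $(p,q)$, let $r=\min\{p,\lfloor q/2\rfloor\}$ and
\[ V=X_1U\perp\dots\perp X_rU\perp V',\qquad V'=\diag(\pm X_{r+1},\pm X_{r+2},\dots), \]
with $V'$ chosen so that $V$ has signature $(p,q)$. This space is $\OO$-bounded. Let $f$ be $-\id$ on the first $r$ summands and $\id$ on $V'$. Lemma~\ref{lem:additive} gives $\ell_+(f)=5r=\dim\Mov(f)+2r$. In the same way, for $r=\lfloor n/3\rfloor$ and $V'$ positive definite of dimension $n-3r$, we get $\ell_+(-\id)=n+2\lfloor n/3\rfloor$.
\end{example}

\section{Positive reflection length}

In this section, we compute $\ell_+$ exactly in two situations, and we show what goes wrong outside them.

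\begin{definition}
An isometry $f$ is \emph{tame} if $T=\id-f$ satisfies $T=T^2P(T)$ for some polynomial $P$ with coefficients in $\OO$.
\end{definition}

Suppose that $\Mov(f)$ is non-degenerate and no eigenvalue $\lambda\neq1$ of $f$ is infinitesimally close to $1$. Then the inverse of $T|_{\Mov(f)}$ has its characteristic polynomial in $\OO[t]$, so $f$ is tame by the Cayley--Hamilton theorem. For instance, all isometries of finite order are tame.

\begin{theorem}[Tame isometries]\label{thm:tame}
If $f$ is tame and residually positive, then $\ell_+(f)=\dim\Mov(f)+2d$, where $d$ is the number of leaves $(U,g)$ of $(V,f)$ such that $g$ is not positive-minimal.

These isometries $g$ are tame. A tame isometry $g$ is positive-minimal if and only if, for every leaf $(U',g')$ of $(\Mov(g),g)$, either $U'$ is positive definite, or $U'$ is unbounded and $g'$ is positive and different from $-\id$.
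\end{theorem}

\begin{proof}
The operator $TP(T)$ is a projection with image $\Mov(f)$ and kernel $\Fix(f)$, so $\Mov(f)$ is non-degenerate. The identity $T=T^2P(T)$ passes to the residues, so they are tame. Moreover, $TP(T)$ induces on $V_c$ a projection whose image is both $\Mov(f)_c$ and $\Mov(f_c)$. Thus the equality case of Lemma~\ref{lem:additive} applies at every step: both $\dim\Mov$ and $\ell_+$ add up over the leaves. On a leaf, the difference between them is $0$ or $2$ by Theorem~\ref{thm:main}. This proves the formula.

Whether $g$ is positive-minimal depends only on $\chi_g$, so we may take $\Mov(g)$ as the ambient space. By additivity, $g$ is positive-minimal if and only if every $g'$ is, and $\Mov(g')=U'$. So $\chi_{g'}$ is symmetric exactly when $g'=-\id$. A symmetric form is positively triangular only if it is positive definite, and Lemma~\ref{lem:triangular} settles the remaining cases.
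\end{proof}

The next result needs no tameness. For an isometry $f$, let $f_0$ be the induced isometry of the non-degenerate space $W_0=\Mov(f)/(\Mov(f)\cap\Fix(f))$. If $f\neq\id$ and $b(W_0)=0$, then $\Mov(f)$ has no positive vector and $f$ is not positive-minimal.

\begin{theorem}[One positive leaf]\label{thm:one-leaf}
Let $m=\dim\Mov(f)$. Suppose that $b(W_0)=1$, and let $(U,g)$ be the leaf of $(W_0,f_0)$ that contains a positive vector. Then $f$ is positive-minimal if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $f_0$ is residually positive;
\item $U$ is positive definite, or $\dim U<m$, or $g\neq-\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $\chi_f$ and the projection to $W_0$, the space $E=\Mov(f)$ is a triple over $W_0$ with isometry $f_0$. If it is positively triangular, then $\ell_+(g)\leq\ell_+(f_0)\leq m$. This gives (i). It also gives (ii), since $-\id$ is not positive-minimal on an indefinite space.

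Conversely, assume (i) and (ii). Fix a non-singular vector $\bar y\neq0$ in $U$. We first construct an $m$-dimensional triple $\bar E$ over $U$, with isometry $g$, such that $\bar y\in\iota(\bar E)$ and $\delta(E)\leq\delta(\bar E)$. Lift $\bar y$ step by step along the chain of residue spaces from $W_0$ to $U$, obtaining $y\in W_0=\iota(E)$. If $W_0$ is not a leaf, exactly one class $c$ at $A(W_0)$ contains positive vectors, and $y$ lies in it. Write $E=[y]*E'$. The line $[y]$ is admissible, so Lemma~\ref{lem:decomposition} applies to $E'$ and shows that it is $c$-modular. Hence $E$ is $c$-modular, and it has a reduction whose image contains the reduction of $y$. Repeating this along the chain gives $\bar E$.

It remains to choose $\bar y$ so that $\bar E$ is positively triangular. Suppose first that $\Mov(g)=U$, so that $\iota(\bar E)=U$. If the form of $\bar E$ is symmetric, then $\iota$ is injective by \eqref{eq:polar}, so $\dim U=m$ and $g=-\id$. By (ii), one of the two cases of Lemma~\ref{lem:triangular} always applies.

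Suppose now that $\Mov(g)\neq U$. The vectors $\bar y$ for which $H(\bar y)*W_g$ is positively triangular form an open set, which is non-empty by Corollary~\ref{cor:leaf}. Choose a non-singular one outside $\Mov(g)$. By Lemma~\ref{lem:structure}, $\bar E$ is the product of $H(\bar y)*W_g$ and further factors $H(y_i)$. It is positively triangular by Lemma~\ref{lem:absorb}.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:one-leaf} determine $\ell_+(f)$ whenever $b(V)\leq1$ and $b(W_0)\leq1$. This covers all isometries in signature $(1,q)$ over any ordered field. It also covers all isometries over $\R(X)$ and $\R((t))$, where a bounded indefinite space has two residue spaces at $\OO$, one positive definite and one negative definite.

In general, the length is not determined by the moved space and the residues.

\begin{example}\label{ex:not-determined}
Let $\F=\Q(t)$, with $t$ a positive infinitesimal. The rational form $U=N\perp Y$, with $N=\diag(-1,-1)$ and $Y=\diag(-1,7)$, is anisotropic. So $V=U\perp tU$ is $\OO$-bounded. Given a non-degenerate rational bilinear form $\psi$ on $Y$, let $f_\psi$ be the isometry with moved space $V$ and Wall form $\chi=\frac12\beta+\omega$, where
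\[ \omega\big((u,u'),(w,w')\big)=\psi(u_Y,w'_Y)-\psi(w_Y,u'_Y). \]
Here subscripts denote components in $Y$. The sum of the two copies of $Y$ is a $1$-modular triple, and its reduction has trivial isometry. Therefore both residues of $f_\psi$ at $\OO$ are equal to $g=-\id_N\oplus\id_Y$, whatever $\psi$ is. In particular, $f_\psi$ is residually positive.

Let $\psi$ be alternating. Take a positive rational vector $z\in U$ with a non-zero component in $N$. The vectors $x=(z,0)$ and $x'=(0,z)$ satisfy $\chi(x,x')=0$, so $f_\psi=r_xr_{x'}f'$ with $\dim\Mov(f')=6$. Both residues of $f'$ are $r_zg$. This is not an involution and its moved space is $N\oplus\langle z\rangle$, so it has length $3$ by \eqref{eq:mp}. Lemma~\ref{lem:additive} gives $\ell_+(f')=6$, and so $\ell_+(f_\psi)=8$.

Now let $\psi=\beta|_Y$. A positively triangular basis for $\chi$ must contain vectors of both classes, since both residues are non-trivial. Rescale two of them to $x=(u,u')$ and $x'=(w,w')$, with $Q(x)\in\OO^\times$ and $Q(x')\in t\OO^\times$. All coordinates lie in $\OO$, we have $\bar w=0$, and $\bar u,\bar w'$ are positive. Modulo $t$,
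\[ \chi(x,x')\equiv-\chi(x',x)\equiv\beta(\bar u_Y,\bar w'_Y). \]
This is non-zero, because two positive vectors in a plane of signature $(1,1)$ are never orthogonal. So there is no such basis, and $\ell_+(f_\psi)\geq10$.
\end{example}

\section{The role of the base field}

In this section, we find the weakest hypothesis on $\F$ for each of the two conclusions of \cite[Theorem 4.11]{mp}.

\begin{theorem}[$2$-divisible value groups]\label{thm:divisible}
The following conditions on an ordered field $\F$ are equivalent:
\begin{enumerate}[(i)]
\item in every space over $\F$ with $p\geq1$, all positive isometries are products of positive reflections;
\item $\Gamma=2\Gamma$.
\end{enumerate}
If they hold, every non-zero space has a single leaf. Moreover, if $p\geq1$ and $f\neq\id$ is positive, then $\ell_+(f)=\dim\Mov(f)+2$ in the following two cases, and $\ell_+(f)=\dim\Mov(f)$ in all others:
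\begin{enumerate}[(a)]
\item $\Mov(f)$ is negative semi-definite;
\item $\Mov(f)$ is non-degenerate and indefinite, and $f$ induces $-\id$ on its leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $a>0$ has valuation outside $2\Gamma$. Then $\diag(1,-a,-a)$ is $\OO$-bounded. The isometry that negates the last two coordinates is positive, but it acts non-trivially on a negative definite residue space. So (i) fails.

Suppose that $\Gamma=2\Gamma$. For every $A$, the group $\Gamma_A$ is a quotient of $\Gamma$, and the value group of $\F_A$ is a convex subgroup of $\Gamma$. Both are $2$-divisible. So there is only one class at each step, and passing to the residue preserves the signature and the sign. Hence there is a single leaf, and every positive isometry of a space with a positive vector is residually positive. Theorem~\ref{thm:main} gives (i) and $\ell_+(f)\leq\dim\Mov(f)+2$. The isometry $f_0$ has the sign of $f$ by Lemma~\ref{lem:structure}, so Theorem~\ref{thm:one-leaf} gives the formula.
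\end{proof}

\begin{theorem}[Validity of the square-dense formula]\label{thm:fields}
Formula \eqref{eq:mp} holds for all spaces over $\F$ with $p\geq1$ if and only if every non-degenerate indefinite $3$-dimensional space over $\F$ is unbounded.
\end{theorem}

\begin{proof}
Either condition implies $\Gamma=2\Gamma$, because of the space $\diag(1,-a,-a)$ above. So Theorem~\ref{thm:divisible} applies.

Suppose that all indefinite $3$-dimensional spaces are unbounded. In case (b), $-\id$ is positive on the leaf, so the negative index of $\Mov(f)$ is even and $\dim\Mov(f)\geq3$. Then $\Mov(f)$ is unbounded, it is its own leaf, and $f$ is an involution. Conversely, every involution with an indefinite moved space falls under (b). This proves \eqref{eq:mp}.

Suppose instead that $V$ is bounded, indefinite and $3$-dimensional. Changing the sign of $Q$ if necessary, we may assume that its signature is $(1,2)$. The ring $A=A(V)$ is proper by Lemma~\ref{lem:stop}, and $V$ has an orthogonal basis on which $Q$ takes unit values. Let $\omega\neq0$ be an alternating form with entries in $\m$ in this basis. The isometry $f$ with moved space $V$ and Wall form $\frac12\beta+\omega$ has residue $-\id$. So it is positive, and $\ell_+(f)>3$. Since $f$ is not an involution, \eqref{eq:mp} fails.
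\end{proof}

Square-dense fields satisfy the condition of Theorem~\ref{thm:fields}, but they are not the only ones.

\begin{example}
Let $K$ be a subfield of $\R$ that is maximal among those not containing $\sqrt2$. If $a\in K$ is positive and not a square, then $\sqrt2\in K(\sqrt a)$, so $2a$ is a square. In the Hahn series field $\F=K((t^{\Q}))$, every positive element is therefore a square or twice a square. Since $\diag(1,-2,-2)$ and $\diag(2,-1,-1)$ are isotropic, so is every indefinite $3$-dimensional space over $\F$. Thus \eqref{eq:mp} holds over $\F$. However, no square lies between $2$ and $2+t$.
\end{example}

One problem remains open: to find the exact value of $\ell_+(f)$ when $f$ is not tame and several leaves of $V$ or of $W_0$ contain positive vectors. Lemma~\ref{lem:additive} and Theorem~\ref{thm:main} bound it from both sides, and Example~\ref{ex:not-determined} shows that a formula must also involve the part of the Wall form that the residues do not see.

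\end{document}
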